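\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,amscd}
\usepackage{a4wide}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{keylemma}[theorem]{Key lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{conj}[theorem]{Conjecture}

\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\O}{\mathcal{O}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\dv}{div}

\title{A short proof of surjectivity in base change for higher zero-cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ be smooth and projective of relative dimension $d$ over an excellent
henselian discrete valuation ring, with special fibre $X_0$. L\"uders proved
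that $CH^d(X,1;\Z/n)\to CH^d(X_0,1;\Z/n)$ is onto when $n$ is invertible in the
residue field. We give a short proof, valid for every residue field, which uses
neither a Bertini theorem nor an induction on $d$.
\end{abstract}

\maketitle

\section{Introduction}
Throughout, $\O_K$ is an excellent henselian discrete valuation ring, $K$ its
fraction field, $\pi$ a uniformiser and $k$ the residue field, which may be
finite or imperfect. We fix an integer $n\geq 1$ invertible in $k$ and put
$\Lambda=\Z/n\Z$. The fibres of an $\O_K$-scheme $Y$ are written $Y_K$ and
$Y_0$. Finally, $X$ is a smooth projective $\O_K$-scheme of relative
dimension $d$.

Saito and Sato \cite{SS} proved that $CH_1(X)/n\cong CH_0(X_0)/n$ for finite or
separably closed $k$. Bloch found a more direct approach in \cite[App.]{EW}.
Kerz, Esnault and Wittenberg extended it to perfect $k$, and they proposed the
following generalisation to motivic cohomology \cite[Sec.~10]{KEW}.

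\begin{conj}\label{conj}
For every $i\geq0$, restriction identifies $H^{i,d}(X,\Lambda)$ with
$H^{i,d}_{\rm cdh}(X_0,\Lambda)$.
\end{conj}

As $X$ is smooth, both sides are higher Chow groups with coefficients,
$CH^d(-,j)_\Lambda=H_j(z^d(-,\bullet)\otimes\Lambda)$ with $j=2d-i$. The product
with $-\pi\in CH^1(K,1)$ and the boundary of the localisation sequence \cite{Le}
give a specialisation map
\[
sp^{CH}_\pi\colon CH^d(X_K,j)_\Lambda\xrightarrow{\ \cdot(-\pi)\ }
CH^{d+1}(X_K,j+1)_\Lambda\xrightarrow{\ \partial\ }CH^d(X_0,j)_\Lambda .
\]
Let $\res^{CH}$ be the pull-back from $X$ to $X_K$ followed by $sp^{CH}_\pi$. Up
to sign this is the map of the conjecture, since $\partial$ is linear over the
cohomology of $X$ and $\partial(-\pi)=1$. We reprove the main theorem of
\cite{Lu1}.

\begin{theorem}[L\"uders]\label{mt}
The map
\[
\res^{CH}\colon CH^d(X,1)_\Lambda\longrightarrow CH^d(X_0,1)_\Lambda
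\]
is surjective. Thus the map of Conjecture \ref{conj} is surjective for $i=2d-1$.
\end{theorem}

Because $\res^{CH}$ factors through $sp^{CH}_\pi$, one obtains:

\begin{corollary}
The map $sp^{CH}_\pi\colon CH^d(X_K,1)_\Lambda\to CH^d(X_0,1)_\Lambda$ is
surjective.
\end{corollary}

The difficulty lies in comparing two horizontal curves through the same closed
point of $X$. The proof in \cite{Lu1} follows Bloch's method, as do the proofs
of the related results \cite[Prop.~4.1]{KEW} and \cite[Sec.~3]{Lu2}. One makes
$k$ infinite, embeds the normalisation of one curve in $X\times\mathbb P^N$, and
uses the Bertini theorem of Altman and Kleiman to place the two curves on
transversal smooth subschemes. One then passes through a third curve in their
intersection and concludes by induction on the dimension.

These steps can all be omitted, because the comparison only needs a surface
which is regular at \emph{one} point. For two sections with the same reduction,
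a linear change of local parameters produces a surface of this kind containing
both. Its singularities elsewhere do no harm, since proper base change holds for
every proper scheme.

The remaining ingredients have the following origins. The lifting lemma and the
reduction of the theorem to a key lemma are those of \cite{Lu1}, building on
\cite{SS} and \cite{KEW}; we include their proofs. Comparing two sections of a
relative curve through the divisibility of a relative Picard group is the
classical rigidity argument of Suslin, Gabber and Gillet--Thomason, in the form
given in \cite{SV}. For perfect $k$, the passage from curves to sections appears
in Koll\'ar's proof of \cite[Thm.~2]{Ko}, where it is credited to
Colliot-Th\'el\`ene. We use a variant which works for all $k$.

\section{Main result}
We may assume $d\geq1$, since $CH^0(X_0,1)_\Lambda=0$. For a projective
$\O_K$-scheme $Y$, let $Y_{(r)}$ be the set of points whose closure has
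dimension $r$, and put
\[
C_r(Y,m)=\bigoplus_{y\in Y_{(r)}}K^M_{m+r}(k(y))\otimes\Lambda .
\]
Tame symbols and norms make $C_*(Y,m)$ a complex \cite{Ka}, with differential
$\partial$ and homology $A_r(Y,m)$. Define
$\res\colon C_r(Y,m)\to C_{r-1}(Y_0,m+1)$ by restricting to $Y_K$, multiplying
by $\{-\pi\}$, and taking the part of $\partial$ supported on $Y_0$. The map
$\res$ commutes with $\partial$, and both commute with push-forward along finite
morphisms. These are formal consequences of $\partial^2=0$, the projection
formula, and the compatibility of tame symbols with norms (see \cite{Ka},
\cite[Sec.~4]{Ro} and \cite[Sec.~2.1]{Lu3}). We shall work in the square
\[
\begin{CD}
C_2(X,-1) @>{\res}>> C_1(X_0,0)\\
@V{\partial}VV @VV{\partial}V\\
Z_1(X)/n @>{\res}>> Z_0(X_0)/n .
\end{CD}
\]
The upper groups are generated by rational functions on surfaces and on curves
respectively, and $\partial$ takes a function to its divisor.

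An integral projective $\O_K$-scheme is \emph{horizontal} if it is flat over
$\O_K$. A cycle is horizontal if its components are. A horizontal curve
$x\subset X$ is finite over $\O_K$, hence local because $\O_K$ is henselian, and
$\res[x]=[x_0]$. For a horizontal surface $W$, let $\O_{W,W_0}$ be its semi-local
ring at the generic points $\eta$ of $W_0$. If $f\in\O_{W,W_0}^\times$, then
$\partial f$ is horizontal, and the definition of the tame symbol gives
\begin{equation}\label{unit}
\res(f)=\bigl(f(\eta)^{m_\eta}\bigr)_\eta,\qquad
m_\eta=\operatorname{length}\O_{W_0,\eta}.
\end{equation}

\begin{lemma}\label{lift}\leavevmode
\begin{enumerate}
\item For each closed point $p\in X_0$ there is a horizontal curve
$y_p\subset X$ whose scheme-theoretic special fibre is $\Spec k(p)$.
\item Each element of $C_1(X_0,0)$ equals $\res(\alpha)$ for some
$\alpha\in C_2(X,-1)$ such that $\partial\alpha$ is horizontal.
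\end{enumerate}
\end{lemma}

\begin{proof}
Let $\eta$ be any point of $X_0$. As $X_0$ is regular, $\O_{X,\eta}$ has a
regular system of parameters of the form $\pi,t_1,\dots,t_s$. The closure
$W\subset X$ of $\Spec\O_{X,\eta}/(t_1,\dots,t_s)$ is horizontal of dimension
$\dim\overline{\{\eta\}}+1$, and $\O_{W_0,\eta}=k(\eta)$. Taking $\eta=p$ gives
(1), since horizontal curves are local.

For (2) it is enough to lift $u\in k(\eta)^\times$ with $\eta\in(X_0)_{(1)}$. The
Chinese remainder theorem gives $f\in\O_{W,W_0}^\times$ with value $u$ at $\eta$
and value $1$ at the other generic points of $W_0$. By \eqref{unit} we can take
$\alpha=f$.
\end{proof}

In terms of these complexes, Theorem \ref{mt} reads as follows.

\begin{proposition}\label{Asurj}
The map $\res\colon A_2(X,-1)\to A_1(X_0,0)$ is onto.
\end{proposition}

To prove it, consider the subgroup
\[
B=\{\partial\beta\mid\beta\in C_2(X,-1),\ \res(\beta)=0\}\subset Z_1(X)/n .
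\]
Clearly $\res(B)=0$. The essential point is a converse.

\begin{keylemma}\label{key}
Every horizontal cycle $\xi\in Z_1(X)/n$ with $\res(\xi)=0$ belongs to $B$.
\end{keylemma}

\begin{proof}[Proof of Proposition \ref{Asurj}]
Given $\alpha_0\in C_1(X_0,0)$ with $\partial\alpha_0=0$, choose a lift $\alpha$
as in Lemma \ref{lift}(2). Then $\partial\alpha$ is horizontal and restricts to
zero. Hence $\partial\alpha=\partial\beta$ with $\res(\beta)=0$, and
$\alpha-\beta$ is a lift of $\alpha_0$ killed by $\partial$.
\end{proof}

We first prove the key lemma for a difference of two points with values in a
discrete valuation ring.

\begin{lemma}\label{rigid}
Let $R$ be a discrete valuation ring, finite and flat over $\O_K$, with residue
field $\kappa$. If two $\O_K$-morphisms $a,b\colon\Spec R\to X$ agree on
$\Spec\kappa$, then
\[
a_*[\Spec R]-b_*[\Spec R]\in B .
\]
\end{lemma}

\begin{proof}
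\emph{Step 1: a surface through $a$ and $b$.}
View $a$ and $b$ as sections of $X_R=X\otimes_{\O_K}R$. Their images $D_a$ and
$D_b$ have the same closed point $z$, so we have local $R$-algebra homomorphisms
$a^*,b^*\colon\O_{X_R,z}\to R$. Since $X_R$ is smooth over $R$, the kernel of
$a^*$ has generators $t_1,\dots,t_d$. Together with a uniformiser $\varpi$ of
$R$ they form a regular system of parameters. Renumber them so that
$c=b^*t_1\in\varpi R$ divides all the $b^*t_i$. After subtracting $R$-multiples
of $t=t_1$ from the others, we may assume that
\[
b^*t_2=\dots=b^*t_d=0 .
\]
Now $a^*$ and $b^*$ both factor through $A=\O_{X_R,z}/(t_2,\dots,t_d)$, a
regular local ring with parameters $\varpi,t$. Their kernels in $A$ are $(t)$
and $(t-c)$, because $A/(t)$ and $A/(t-c)$ are discrete valuation rings mapping
onto $R$.

Let $W$ be the closure of $\Spec A$ in $X_R$. It is a horizontal surface
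containing $D_a$ and $D_b$. On a small neighbourhood $V$ of $z$ in $W$, these
curves have the equations $t$ and $t-c$. Being local, they lie entirely in $V$.
They are therefore Cartier divisors on $W$.

\emph{Step 2: divisibility.}
Let $i\colon W_\kappa\to W$ be the closed fibre over $R$, and let $j$ be the
inclusion of its complement. Let $\Pic(W,W_\kappa)$ be the group of isomorphism
classes of line bundles on $W$ with a trivialisation over $W_\kappa$. It equals
$H^1_{\text{\'et}}(W,G)$, where $G=\ker(\mathbb G_m\to i_*\mathbb G_m)$
\cite[Lem.~2.1]{SV}. The Kummer sequences of $W$ and $W_\kappa$ and the snake
lemma give an exact sequence of \'etale sheaves
\[
1\longrightarrow j_!\mu_n\longrightarrow G\xrightarrow{\ n\ }G\longrightarrow1 .
\]
By proper base change, a torsion sheaf on a proper scheme over a henselian local
ring has the same cohomology as its restriction to the closed fibre
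\cite[VI.2.7]{Mi}. Since $R$ is henselian and $i^*j_!\mu_n=0$, we get
$H^2_{\text{\'et}}(W,j_!\mu_n)=0$. So $\Pic(W,W_\kappa)$ is $n$-divisible.

\emph{Step 3: the function.}
The line bundle $L=\O_W(D_a-D_b)$ is generated by $1$ outside $D_a\cup D_b$ and
by $(t-c)/t$ on $V$. On the overlap $t$ is a unit, so the two generators agree
modulo $\varpi$. They glue to a trivialising section $\psi$ of $L|_{W_\kappa}$.
By Step 2 we can write $(L,\psi)\cong(M,\varphi)^{\otimes n}$.

Lift $\varphi$ to an element $e$ of $M\otimes\O_{W,W_0}$; it is a generator by
Nakayama's lemma. Both $1$ and $e^{\otimes n}$ are generators of
$L\otimes\O_{W,W_0}$ reducing to $\psi$. Hence $1=f\,e^{\otimes n}$ with
$f\in1+\varpi\O_{W,W_0}$. Taking divisors of rational sections gives
\[
D_a-D_b=\dv(f)+n\dv(e).
\]
So $f\in C_2(W,-1)$ satisfies $\partial f=[D_a]-[D_b]$, and $\res(f)=0$ by
\eqref{unit}. Pushing $f$ forward along the finite map $W\to X$ proves the lemma.
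\end{proof}

\begin{proof}[Proof of Key lemma \ref{key}]
Fix a curve $y_p$ as in Lemma \ref{lift}(1) for every closed point $p$. Let
$x\subset X$ be a horizontal curve with closed point $p$. We show that $[x]$ is
congruent modulo $B$ to a multiple of $[y_p]$.

The scheme $x\times_{\O_K}y_p$ is finite and flat over $\O_K$, so it is a
disjoint union of local schemes. Let $T$ be the one whose closed point is the
diagonal $\Spec k(p)\to x\times_{\O_K}y_p$. The projections $T\to x$ and
$T\to y_p$ are finite and flat, say of degrees $q$ and $m$. The fibre of
$T\to x$ over $p$ is given by the local factor of $k(p)\otimes_kk(p)$ at the
diagonal. This factor is $k(p)\otimes_{k'}k(p)$, where $k'$ is the separable
closure of $k$ in $k(p)$. Thus $q=[k(p):k']$ is a power of the exponential
characteristic of $k$, and so a unit of $\Lambda$.

Write $[T]=\sum_\nu m_\nu[T_\nu]$ with $T_\nu$ integral. As $\O_K$ is excellent
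and henselian, the normalisation of $T_\nu$ is the spectrum of a discrete
valuation ring $R_\nu$, finite and flat over $\O_K$. The two projections give
morphisms $a_\nu,b_\nu\colon\Spec R_\nu\to X$. By the choice of $T$, they agree
on the spectrum of the residue field. Lemma \ref{rigid} yields
\[
q[x]-m[y_p]=\sum_\nu m_\nu\bigl(a_{\nu*}[\Spec R_\nu]-b_{\nu*}[\Spec R_\nu]\bigr)
\in B ,
\]
so $[x]\equiv q^{-1}m[y_p]$ modulo $B$.

Consequently $\xi\equiv\sum_pc_p[y_p]$ modulo $B$ for some $c_p\in\Lambda$.
Applying $\res$ gives $\sum_pc_p[p]=0$. So every $c_p$ vanishes and $\xi\in B$.
\end{proof}

What remains is the standard translation into higher Chow groups, which is the
same as in \cite{Lu1}.

\begin{proof}[Proof of Theorem \ref{mt}]
For an equidimensional projective $\O_K$-scheme $Y$, localisation
(\cite[Sec.~10]{Bl}, \cite{Le}) gives a spectral sequence
\[
E_1^{s,t}=\bigoplus_{y\in Y^{(s)}}CH^{r-s}(k(y),-s-t)_\Lambda\ \Longrightarrow\
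CH^r(Y,-s-t)_\Lambda ,
\]
where $Y^{(s)}$ is the set of points of codimension $s$. For a field $F$, the
group $CH^l(F,j)_\Lambda$ vanishes if $l>j$ or if $l\leq0<j$, and it is
$K^M_l(F)\otimes\Lambda$ if $l=j$ \cite{NS,To}. Up to signs, the last
identification takes products to products and localisation boundaries to the
maps $\partial$ above (\cite[Lem.~3.2]{GL}; see \cite[Sec.~1]{Lu2} for mixed
characteristic). Only $E_1^{r-1,-r}$ contributes to $CH^r(Y,1)_\Lambda$, and no
differential beyond $d_1$ enters or leaves this position. In particular
\[
CH^d(X,1)_\Lambda\cong A_2(X,-1),\qquad CH^d(X_0,1)_\Lambda\cong A_1(X_0,0).
\]

To compare the two restriction maps, represent a class by functions on finitely
many surfaces, and let $Y$ be the union of the horizontal ones. Over $K$ the
class comes from $CH^1(Y_K,1)_\Lambda$. The map $sp^{CH}_\pi$ is also defined
for $Y$. It commutes with push-forward along $Y\subset X$ and with restriction
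to open subschemes of $Y$. By the spectral sequence, $CH^1(Y_0,1)_\Lambda$
injects into $C_1(Y_0,0)$, so we may compute $sp_\pi^{CH}$ at the generic points
of $Y_0$. There it is the product with $\{-\pi\}$ followed by $\partial$. Hence
$\res^{CH}=\pm\res$, and the theorem follows from Proposition \ref{Asurj}.
\end{proof}

\section{Remarks on the restriction of one-cycles}
The same lemmas give a proof without Bertini theorems of the restriction
isomorphism recalled in the introduction. The statement is known; see
\cite{SS,KEW,Lu2}.

\begin{proposition}
The map $\res\colon CH_1(X)/n\to CH_0(X_0)/n$ is bijective.
\end{proposition}

\begin{proof}
Surjectivity follows from Lemma \ref{lift}(1). Next let $\eta\in(X_0)_{(1)}$,
and take $W$ as in the proof of that lemma. Choose $f\in\O_{W,W_0}$ which is a
uniformiser at $\eta$ and a unit at the other generic points of $W_0$. Then
$\dv(f)-[\overline{\{\eta\}}]$ is horizontal, so horizontal cycles generate
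$CH_1(X)/n$.

Suppose that $\xi$ is horizontal and $\res(\xi)=\partial\alpha_0$. Lift
$\alpha_0$ to $\alpha$ as in Lemma \ref{lift}(2). Key lemma \ref{key} gives
$\xi-\partial\alpha\in B$, so $\xi$ is a boundary.
\end{proof}

\end{document}
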